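\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\cc}{\mathbf{c}}
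\newcommand{\ee}{\mathbf{e}}
\newcommand{\eg}{\varepsilon_\gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Random Unitary Representations of Surface Groups:\\ Resummation of the asymptotic expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Magee proved that the expected trace of an element of a surface group of genus $g\ge2$, under an Atiyah--Bott--Goldman random representation into $\SU(n)$, has an asymptotic expansion in $1/n$. We show that, for every nontrivial null-homologous element, this expansion determines the expected trace exactly in every rank. Its Borel transform continues analytically along the positive axis, with singularities only at multiples of $A=(2g-2)\log2$. The leading coefficient at $rA$ is an explicit multiple of the expected trace for $\SU(r)$. We also prove that median Borel summation recovers the expected trace with an error smaller than any exponential in $n$. As consequences we obtain the exact growth of the coefficients and an optimal bound for the remainder, uniform in $n$ and in the order of truncation.
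\end{abstract}

\tableofcontents

\section{Introduction}

Fix $g\ge2$, a closed oriented surface $\Sigma_g$ of genus $g$, and its fundamental group $\Gamma_g$. For $n\geq 2$, the conjugacy classes of irreducible homomorphisms $\phi:\Gamma_g\to\SU(n)$ form a symplectic manifold of finite volume \cite{AB,Go}. We write $\E_{g,n}$ for the expectation with respect to the normalized volume, and we put $\tr_\gamma(\phi)=\tr(\phi(\gamma))$ for $\gamma\in\Gamma_g$. Magee \cite[Thm.~1.1]{M1} proved that there are rational numbers $a_m(\gamma)$ such that, for each fixed $M$,
\begin{equation}\label{eq:magee}
\Rem_M(n):=\E_{g,n}[\tr_\gamma]-\sum_{m=-1}^{M-1}\frac{a_m(\gamma)}{n^m}=O_{\gamma,M}(n^{-M}).
\end{equation}
A statement of this kind gives no information at a given $n$, and it cannot see terms smaller than all powers of $1/n$. The purpose of this paper is to show that the numbers $a_m(\gamma)$ nevertheless contain this information, and to explain how to extract it.

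The identity has expected trace $n$. If $\gamma\notin[\Gamma_g,\Gamma_g]$, the expected trace vanishes for large $n$ \cite[Prop.~1.5]{M1}. \emph{From now on $\gamma$ is any element of $[\Gamma_g,\Gamma_g]$ other than the identity.} Then $a_{-1}(\gamma)=0$ by \cite{M2}, and in fact only positive odd $m$ occur in \eqref{eq:magee} (Proposition \ref{prop:stable}). The \emph{Borel transform} of the expansion is
\[
\B_\gamma(t)=\sum_{m\ge1}a_m(\gamma)\frac{t^{m-1}}{(m-1)!}.
\]
We use the constants $s=2g-2$ and $A=s\log2$ and, for $r\ge1$,
\[
\beta_r=(g-1)r^2+\frac12,\qquad
v_r=\sqrt{\frac{\pi}{2sr}}\left(\frac{(2\pi)^{r/2}}{2^{r^2}\,1!\,2!\cdots(r-1)!}\right)^{s}.
\]
Let $\zeta(s;r)$ be the sum of $(\dim W)^{-s}$ over the irreducible representations $W$ of $\SU(r)$. For the trivial group $\SU(1)$ we have $\zeta(s;1)=\E_{g,1}[\tr_\gamma]=1$. Let $\iota(\gamma)$ be the number of double points of a small generic perturbation of the closed hyperbolic geodesic representing $\gamma$, and put $\eg=(-1)^{\iota(\gamma)}$.

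For $\sigma\in\{+,-\}^J$ and $JA<T<(J+1)A$, let $P_\sigma(T)$ be the path that runs from $0$ to $T$ along the real axis and avoids each $jA$, $1\le j\le J$, by a small semicircle. The semicircle lies above the axis if $\sigma_j=+$ and below it otherwise. Our main theorem says that the $r$th singularity of $\B_\gamma$ encodes the expected trace in rank $r$.

\begin{thm}\label{thm:main}
The series $\B_\gamma$ has radius of convergence $A$ and continues analytically along every path $P_\sigma(T)$. For every $r\ge1$ and $\sigma\in\{+,-\}^{r-1}$, the resulting function $\B^\sigma_\gamma$ on $((r-1)A,rA)$ satisfies
\begin{equation}\label{eq:main}
\lim_{t\uparrow rA}\,(rA-t)^{\beta_r+1}\B^\sigma_\gamma(t)=\eg\,\frac{\Gamma(\beta_r+1)\,v_r}{\pi}\,\zeta(s;r)\,\E_{g,r}[\tr_\gamma].
\end{equation}
\end{thm}

The case $r=1$ determines $\eg$, so we have the following.

\begin{cor}
The sequence $(a_m(\gamma))_m$ determines the parity of $\iota(\gamma)$ and the exact value of $\E_{g,n}[\tr_\gamma]$ for every $n\ge2$.
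\end{cor}

The second theorem replaces the error in \eqref{eq:magee} by an arbitrarily small exponential. If $\sigma\in\{+,-\}^J$ has $p$ plus signs, put
\[
m(\sigma)=\frac1\pi\int_0^1u^{p-\frac12}(1-u)^{J-p-\frac12}\,du .
\]
These are the weights of \'Ecalle's median average; see \cite{EM}.

\begin{thm}\label{thm:median}
For every $J\ge1$ and $JA<T<(J+1)A$,
\[
\E_{g,n}[\tr_\gamma]=\sum_{\sigma\in\{+,-\}^J}m(\sigma)\int_{P_\sigma(T)}\B_\gamma(t)e^{-nt}\,dt+O_{\gamma,T}(e^{-Tn}).
\]
\end{thm}

We do not prove that one may let $T\to\infty$ with $n$ fixed. The constants in \eqref{eq:main} grow faster than exponentially in $r$, which suggests that one may not. A closer look at the first singularity gives the optimal form of \eqref{eq:magee} itself.

\begin{thm}\label{thm:sharp}
As $m\to\infty$ through odd integers,
\begin{equation}\label{eq:coeff}
a_m(\gamma)=\eg\,\frac{(\pi/2)^{g-3/2}}{\sqrt{2g-2}}\,\frac{\Gamma(m+g-\frac12)}{A^{m+g-1/2}}\left(1+O_\gamma(m^{-1})\right).
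\end{equation}
There is a constant $C_\gamma$ such that for all $M\ge1$ and $n\ge2$,
\begin{equation}\label{eq:rem}
|\Rem_M(n)|\le C_\gamma\frac{\Gamma(M+g)}{(An)^M},\qquad|\Rem_{\lfloor An\rfloor}(n)|\le C_\gamma\left(\frac{n}{4^{n}}\right)^{g-1}.
\end{equation}
For large $n$, the first bound is attained up to a constant at $M=\lfloor An-\sqrt n\rfloor$. The second bound has the order of the first nonzero omitted term.
\end{thm}

\begin{cor}\label{cor:div}
The series $\sum_m a_m(\gamma)n^{-m}$ diverges for every $n$. The expected trace is nonzero for all large $n$, and it does not agree with a rational function for all large $n$.
\end{cor}

We now describe the proof. Up to the factor $\zeta(s;n)$, the expected trace is a sum over the irreducible representations of $\SU(n)$. The expansion \eqref{eq:magee} comes from Young diagrams whose columns all have length close to $0$ or $n$. The singularity at $rA$ comes from diagrams with $r$ further columns of length close to $n/2$, whose dimensions are about $2^{rn}$. The lengths of these columns form a highest weight of $\Un(r)$. A Gauss--Bonnet argument shows that, to leading order, the loop $\gamma$ interacts only with these columns, and this produces $\E_{g,r}[\tr_\gamma]$.

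To relate such diagrams to $\B_\gamma$ we must make $n$ complex. In \S\ref{sec:single} we replace sums over column lengths by iterated contour integrals of Abel--Plana type. In \S\ref{sec:total} we assemble these integrals into holomorphic functions above and below the real axis, and we compute the jump between the two. The theorems are deduced in \S\ref{sec:borel}.

\subsection{Related works I: Random representations}

The closest earlier results are \eqref{eq:magee} and the bound $\E_{g,n}[\tr_\gamma]=O(1)$ of \cite{M2}. Dahlqvist \cite{Da} has extended the analysis to second moments and to the Yang--Mills measure. He uses a formula of L\'evy \cite{Le}, anticipated by Witten \cite[\S2.5]{Wi}, which is also our starting point. The error terms in these large $n$ results are powers of $n$. For homomorphisms to symmetric groups, the analog of \eqref{eq:magee} is due to Magee and Puder \cite{MP2}, and it was made effective by Magee, Puder and van Handel \cite{MPvH}. Corollary \ref{cor:div} contrasts with the case of free groups, where expected traces are rational in $n$ \cite{MP1}.

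\subsection{Related works II: Exponential corrections in 2D Yang--Mills theory}

Physicists have studied exponentially small corrections to the Gross--Taylor expansion \cite{GT} of partition functions; see \cite{DGOV,dMJR}. Resurgence of the partition function of the torus is investigated in \cite{OS,CGW}. The picture of a Fermi sea that splits into pieces, from \cite{DGOV}, lies behind our long columns. We use no results from these papers.

\subsubsection*{Notation}

Throughout, $z$ is a complex number of large modulus, $x=\Re z$ and $\theta=\arg z$. For a Young diagram $\mu$ we write $|\mu|$, $\ell(\mu)$ and $\mu'$ for its size, number of rows and transpose. Whenever a pair $(\mu,\nu)$ is present, $N=|\mu|+|\nu|$. There are $e^{O(\sqrt N)}$ pairs with a given $N$. The symbol $\int_{(a)}$ denotes an upward integral over the line of real part $a$. Positive constants $c,C$ may change from line to line. They, and all implied constants, may depend on $g$, $\gamma$ and other data declared fixed.

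\section{Background}

\subsection{Signatures and dimensions}

A \emph{signature} of rank $n$ is a non-increasing $\lambda\in\mathbf Z^n$. Signatures index the irreducible representations of $\Un(n)$. Signatures modulo constant vectors index those of $\SU(n)$. With $l_i=\lambda_i-i$, Weyl's formula gives
\begin{equation}\label{eq:weyl}
d_\lambda=\prod_{i<j}\frac{l_i-l_j}{j-i},\qquad\frac{d_{\lambda+\ee_i}}{d_\lambda}=\prod_{j\ne i}\frac{l_i+1-l_j}{l_i-l_j}.
\end{equation}
The \emph{content} of the step from $\lambda$ to $\lambda+\ee_i$ is $l_i+1$.

Let $D_{\mu,\nu}(n)$ be the dimension of $[\mu,\nu]=(\mu_1,\mu_2,\dots,0,\dots,0,\dots,-\nu_2,-\nu_1)$. Koike's formula \cite{Ko} expresses it through skew Schur functions as $\sum_\xi(-1)^{|\xi|}\mathsf s_{\mu/\xi}(1^n)\mathsf s_{\nu/\xi'}(1^n)$. With the hook-content formula, this shows that $D_{\mu,\nu}$ is a polynomial of degree $N$ with leading coefficient at least $1/N!$, and that
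\begin{equation}\label{eq:Dsym}
D_{\mu',\nu'}(-z)=(-1)^ND_{\mu,\nu}(z).
\end{equation}
Subtracting a median entry puts any signature in the form $[\mu,\nu]$ with $\ell(\mu),\ell(\nu)\le n/2$. We denote the resulting $N$ by $\|\lambda\|$.

\begin{lem}\label{lem:D}
\textup{(a)} We have $|D_{\mu,\nu}(z)|\ge\frac1{N!}\prod_{j=0}^{N-1}\dist(z,[-j,j])$.

\textup{(b)} If $n$ is a positive integer and $x\ge n\ge2\max(\ell(\mu),\ell(\nu))$, then $|D_{\mu,\nu}(z)|\ge(1+\frac N{2n})^{n/2}$.
\end{lem}

\begin{proof}
Add a box of content $a$ to $\mu$, obtaining $\mu^+$. By \eqref{eq:weyl}, $D_{\mu^+,\nu}/D_{\mu,\nu}$ is a positive constant times
\[
(z+a-\ell(\nu))\prod_{j\le\ell(\nu)}\frac{z+a+\nu_j-j+1}{z+a+\nu_j-j}.
\]
The zeros and poles interlace, as for Kerov's transition measure \cite{Ke}. Hence the reciprocal of this expression is a convex combination of functions $1/(z-\xi)$ with $\xi\in[-N,N]$ and $\xi<\ell(\mu^+)+\ell(\nu)$. Now build $(\mu,\nu)$ one box at a time, using $D_{\mu,\nu}=D_{\nu,\mu}$. This gives (a), and it gives $|D_{\mu,\nu}(z)|\ge D_{\mu,\nu}(n)$ in (b). Finally, suppose that $|\mu|\ge|\nu|$. For each $j>\ell(\mu)$, the factors of Weyl's product with $i\le\ell(\mu)$ multiply to at least $1+|\mu|/n$. All other factors are at least $1$.
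\end{proof}

Fix $p\ge0$ and $C$. Part (a) gives $|D_{\mu,\nu}(z+p)|\gg\binom{|z|}N\ge2^N$ for $N\le|z|/2$. Since $s\ge2$, we have, uniformly in $1\le N_0\le|z|/2$,
\begin{equation}\label{eq:tail}
\sum_{(\mu,\nu):\,N_0\le N\le|z|/2}e^{CN^{2/3}}|D_{\mu,\nu}(z+p)|^{-s}\ll\binom{|z|}{N_0}^{-1}\le\left(\frac{N_0}{|z|}\right)^{N_0}.
\end{equation}

\subsection{Reciprocal binomial coefficients}

Put $b(k)=\Gamma(k+1)\Gamma(z-k+1)/\Gamma(z+1)$ and $\mathsf H(u)=-u\log u-(1-u)\log(1-u)$.

\begin{lem}\label{lem:b}
\textup{(a)} If $0\le\Re k\le x$, then $|b(k)|\le|z+1|e^{-x\mathsf H(\Re k/x)}$. If moreover $|\Im k|\ge C|z|$, then $|b(k)|\le e^{-|\Im k|}$.

\textup{(b)} If $|\theta|\le2\pi/3$ and $k=z/2+ie^{i\theta/2}\eta+O(1)$ with $\eta$ real, then
\[
|b(k)|\ll|z|^{1/2}2^{-x}\exp\left(-c\min(|\eta|,\eta^2/|z|)\right).
\]
\end{lem}

\begin{proof}
The first bound in (a) follows from $b(k)=(z+1)\int_0^1u^k(1-u)^{z-k}du$, and the second from Stirling's formula.

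In (b), both $k$ and $z-k$ stay at distance $|z|/4-O(1)$ or more from the negative axis. So $b'/b=\log k-\log(z-k)+O(1/|z|)$ is bounded, and we may drop the $O(1)$ in $k$. The case $\eta=0$ is Stirling's formula, and $b$ is even in $\eta$. For $\eta>0$,
\[
\frac d{d\eta}\log|b(k)|=-2\Re\int_0^{2\eta/|z|}\frac{d\tau}{1+e^{-i\theta}\tau^2}+O(1/|z|).
\]
The real part of the integrand has the sign of $1+\tau^2\cos\theta$. Its integral over $[0,\infty)$ is $\frac\pi2\cos\frac\theta2>0$. Hence the main term is at most $-c\min(1,\eta/|z|)$.
\end{proof}

\subsection{Expected traces as state sums}

Give $\Sigma_g$ a hyperbolic metric. Let $\mathfrak c$ be a generic $C^2$-small perturbation of the closed geodesic of $\gamma$, which is traversed several times if $\gamma$ is a proper power. The double points of $\mathfrak c$ are its \emph{vertices}, and they cut it into \emph{edges}. The components of its complement are the \emph{faces}, and $H$ denotes their number. Each vertex $v$ has four corners: \emph{in} (between the incoming edges), \emph{out}, \emph{left} and \emph{right}. Let $\vartheta_v$ be the angle of the in and out corners. Since $\mathfrak c$ is null-homologous, the faces have winding numbers, defined up to a common constant.

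A geodesic cannot pass through a point in two opposite directions. So there is $\delta>0$ such that every sufficiently small perturbation has these properties:
\begin{enumerate}
\item[(G1)] the total absolute geodesic curvature of $\mathfrak c$ is less than $\delta$;
\item[(G2)] $\vartheta_v\le\pi-\delta$ at every vertex;
\item[(G3)] two faces of area at least $\delta$ have different winding numbers.
\end{enumerate}
For (G3), fix small discs on the two sides of a generic point of the geodesic. We fix such a curve $\mathfrak c$ and a face $F_0$. For each face put
\[
e_F=\chi(F)-\tfrac12\#\{\text{in and out corners of }F\}.
\]
In and out corners alternate along $\partial F$, so $e_F$ is an integer. Also $\sum_Fe_F=\chi(\Sigma_g)=-s$.

A \emph{state} assigns a signature $\lambda_F$ to each face, so that crossing any edge from right to left adds some $\ee_i$. We call $i$ the \emph{row} of the edge. A vertex is \emph{straight} if $\lambda_{\rm in}\ne\lambda_{\rm out}$, and then each strand keeps its row. Otherwise it is \emph{turning}, and the strands exchange rows. Let $\rho_v$ be the content of $\lambda_{\rm in}\to\lambda_{\rm left}$ minus the content of $\lambda_{\rm right}\to\lambda_{\rm in}$. This is a nonzero integer. Define
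\begin{equation}\label{eq:f}
f(\lambda)=\sum_{\text{states with }\lambda_{F_0}=\lambda}\ \prod_Fd_{\lambda_F}^{e_F}\prod_v\omega_v,\qquad
\omega_v=\begin{cases}1+1/\rho_v&v\text{ straight},\\1/\rho_v&v\text{ turning}.\end{cases}
\end{equation}
We also put $f^\circ(\lambda)=d_\lambda^{-s}$. Both functions are invariant under adding constant vectors. Part (a) below is the zero-area case of L\'evy's formula \cite{Le}, in a rational normalization. We include a derivation to fix conventions.

\begin{prop}\label{prop:state}
\textup{(a)} For every $n\ge1$ we have $|f(\lambda)|\ll n^Cd_\lambda^{-s}$, and
\[
\zeta(s;n)\,\E_{g,n}[\tr_\gamma]=\sum_{\lambda\in\widehat{\SU(n)}}f(\lambda).
\]
\textup{(b)} In any state, replacing every $\rho_v$ by $-\rho_v$ multiplies $\prod_v\omega_v$ by $\eg$.
\end{prop}

\begin{proof}
Give an edge from $\lambda$ to $\lambda+\ee_i$ the label $\prod_{j\ne i}(l_i-l_j)$. At a vertex, divide the product of the incoming labels by the product of the outgoing labels. The result is $(\rho_v-1)/(\rho_v+1)$ at a straight vertex and $1$ at a turning one. These ratios multiply to $1$. So $\prod_v\omega_v$ is unchanged if we use $\sqrt{1-\rho_v^{-2}}$ at the straight vertices.

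The edges with row $i$ form a null-homologous cycle, since they bound the chain $\sum_F(\lambda_F)_iF$. Cycles with different rows cross exactly at the straight vertices. The number of straight vertices is therefore even, and (b) follows.

The sum \eqref{eq:f} has at most $n^H$ terms, and the dimensions on adjacent faces have ratio at most $n$. This proves the bound in (a). The identity is trivial for $n=1$, so let $n\ge2$.

Extend $\mathfrak c$ to a graph whose complementary regions are discs, one of which is $D_0\subset F_0$. Identify $\pi_1(\Sigma_g\setminus D_0)$ with the free group on the standard generators, so that $\partial D_0$ is the relator $R_g$. Let $w$ be a word representing $\mathfrak c$. By \cite[Cor.~1.4, Prop.~3.1]{M1}, which rests on Sengupta's theorem \cite{Se}, $\zeta(s;n)\E_{g,n}[\tr_\gamma]$ is the sum over $\widehat{\SU(n)}$ of
\begin{equation}\label{eq:fourier}
d_\lambda\int_{\Un(n)^{2g}}\tr(w(u))\overline{\chi_\lambda(R_g(u))}\,du,
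\end{equation}
provided this sum converges absolutely. As $\zeta(s;n)<\infty$, it is enough to show that \eqref{eq:fourier} equals $f(\lambda)$.

Put independent Haar unitaries on the edges of the graph, write $h$ for holonomy, and let $Q_t$ be the heat kernel of $\Un(n)$. The fundamental group of the graph is freely generated by the $2g$ standard generators and by loops around the discs $D\ne D_0$. Hence \eqref{eq:fourier} is the limit as $t\to0$ of the mean of
\[
\tr(h_{\mathfrak c})\,d_\lambda\overline{\chi_\lambda(h_{\partial D_0})}\prod_{D\ne D_0}Q_t(h_{\partial D}).
\]
Expand each $Q_t$ in characters and integrate over the auxiliary edges by Schur orthogonality. Each face then carries a single signature $\lambda_F$. It contributes $d_{\lambda_F}^{\chi(F)}$, one conjugate character for each boundary circle, and a factor tending to $1$.

By Pieri's rule, the integral over an edge of $\mathfrak c$ vanishes unless its left signature is its right signature plus some $\ee_i$. In that case it equals $j\otimes\bar j/d_{\rm left}$, where $j:W_{\rm left}\to W_{\rm right}\otimes\mathbf C^n$ is an isometric intertwiner. Only finitely many terms remain, so we may put $t=0$. Add a large constant to all signatures and use Schur--Weyl duality, so that the maps $j$ come from Young's orthogonal bases of the representations of the symmetric groups. The four intertwiners at a vertex then contract to $d_{\rm left}$ times a matrix entry of an adjacent transposition in Young's orthogonal form. That entry is $1/\rho_v$ at a turning vertex and $\sqrt{1-\rho_v^{-2}}$ at a straight one. The four half-edges at $v$ contribute $(d_{\rm left}^2d_{\rm in}d_{\rm out})^{-1/2}$. Multiplying these factors gives \eqref{eq:f}. If there are no vertices, the single edge contributes $1$, with the same result.
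\end{proof}

By \cite[Thm.~2]{GLM}, $\sum_{\widehat{\SU(n)}}d_\lambda^{-1}\to1$. With Lemma \ref{lem:D}(b) this gives, for large $n$,
\begin{equation}\label{eq:realtail}
\sum_{\|\lambda\|>N_0}\bigl(|f(\lambda)|+f^\circ(\lambda)\bigr)\ll n^C\Bigl(1+\frac{N_0}{2n}\Bigr)^{-n/2}.
\end{equation}

\section{Organization of representations}

\subsection{Families with long gaps}

For Young diagrams $\mu,\nu$ and nonnegative integers $y=(y_0,\dots,y_p)$, let $(\mu,y,\nu)$ denote the signature
\[
(p+\mu_1,\dots,p+\mu_{\ell(\mu)},\underbrace{p,\dots,p}_{y_0},\underbrace{p-1,\dots,p-1}_{y_1},\dots,\underbrace{0,\dots,0}_{y_p},-\nu_{\ell(\nu)},\dots,-\nu_1).
\]
We call the $y_j$ its \emph{gaps}. Its rank and its \emph{columns} are
\[
z=\ell(\mu)+\sum_jy_j+\ell(\nu),\qquad k_j=\ell(\mu)+y_0+\dots+y_{j-1}\quad(1\le j\le p).
\]
Put $h_j=k_j+j-1$, $h_j'=z-k_j+p-j$ and $V(h)=\prod_{i<j}(h_j-h_i)$. The numbers $l_i-p$ for this signature are the numbers $l_i$ for $[\mu,\nu]$ in rank $z+p$, with the values $-h_j-1$ removed. So \eqref{eq:weyl} gives
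\begin{equation}\label{eq:dim}
\frac1{d_{(\mu,y,\nu)}}=\frac1{D_{\mu,\nu}(z+p)V(h)}\prod_{j=1}^p\frac{\Gamma(h_j+1)\Gamma(h'_j+1)}{\Gamma(z+j)}\,\Pi_\mu(h_j)\Pi_\nu(h'_j),
\end{equation}
where $\Pi_\mu(h)=\prod_{i\le\ell(\mu)}\bigl(1+\frac{\mu_i}{h+1-i}\bigr)$.

Let $L=4H+8$. Declare some of the gaps, at least one, to be \emph{free}, and fix the others. Complex values of the free gaps are \emph{admissible} if every nonempty sum of successive free gaps has distance at least $1$ from $(-\infty,L/2]$. This holds when all free gaps have real part at least $L$.

\begin{lem}\label{lem:ext}
For integer values $\ge L$ of the free gaps, $f(\mu,y,\nu)/\prod_jb(k_j)^s$ is a rational function of these gaps. The resulting extension of $f$ is holomorphic at admissible points. There it satisfies
\begin{equation}\label{eq:fbound}
|f(\mu,y,\nu)|\le Y^Ce^{CN^{2/3}}|D_{\mu,\nu}(z+p)|^{-s}\prod_{j=1}^p|b(k_j)|^s,
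\end{equation}
where $Y=2+N+\sum_j|y_j|$ and $C$ depends only on $\gamma$ and $p$. The same holds for $f^\circ$.
\end{lem}

\begin{proof}
For $f^\circ$ we use \eqref{eq:dim}. At an admissible point all factors of $V(h)$ have modulus at least $1$. So do the denominators in $\Pi_\mu(h_j)$, which differ from one another by nonzero integers. The factors of $\Pi_\mu(h_j)$ with $i\le\sqrt N$ are at most $1+N$ in modulus, and the others have $\mu_i\le\sqrt N$. Hence $\log|\Pi_\mu(h_j)|\le C\sqrt N\log(N+2)$, and likewise for $\nu$. This proves the claims for $f^\circ$.

It remains to show that $f/f^\circ$ is rational and bounded by $Y^C$. Write $\lambda=(\mu,y,\nu)$. In a state, $\lambda_F-\lambda$ has $\ell^1$-norm at most $H$ and is non-increasing on each block of equal entries of $\lambda$. So it vanishes outside the first and last $H$ rows of the block. In the block of a free gap, call all rows but the first and last $H+1$ \emph{inert}. Inserting or deleting inert rows identifies the sets of states for different values of the free gaps. There are $O(Y)$ non-inert rows, hence at most $Y^C$ states.

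For non-inert rows $i<j$ of any $\lambda_F$, the difference $l_i-l_j$ is either a fixed integer or has the form $u+a$. Here $u$ is a sum of successive free gaps and $a\ge-2H-1$ is an integer. So each $\omega_v$ is rational, and $|\omega_v|\le2$ at admissible points.

Now consider the ratio in \eqref{eq:weyl} across an edge. Each run of inert rows telescopes to a quotient of two linear forms, whose moduli lie between $1$ and $CY$. Group the remaining factors according to $u$. Within each of the $O(1)$ groups, the denominators have modulus at least $1$ and differ from one another by nonzero integers. The same is true of the numerators. Comparison with the harmonic series shows that the ratio and its inverse are at most $Y^C$. Since $\sum_F e_F=-s$, the term of $f/f^\circ$ belonging to a state is $\prod_v\omega_v$ times a bounded number of these ratios and their inverses.
\end{proof}

A rational function is determined by its values at large integer points. So the extensions for different sets of free gaps agree where both are defined. They also satisfy the \emph{absorption rule}
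\begin{equation}\label{eq:absorb}
f(\mu,(y_0,y_1,\dots,y_p),\nu)=f(\mu^+,(y_1,\dots,y_p),\nu)
\end{equation}
for integers $y_0\ge0$, where $\mu^+$ is $\mu$ with a new first column of length $\ell(\mu)+y_0$. There is a symmetric rule for $y_p$ and $\nu$.

\subsection{The degree of a state}

Suppose that $y_0$ and $y_p$ are free; we allow $p=0$. In any state, each $\lambda_F$ then has the form $(\mu_F,y^F,\nu_F)$ with the same $p$. Put $N_F=|\mu_F|+|\nu_F|$.

An edge has type \emph{top} if its row lies above the inert rows of $y_0$, type \emph{bottom} if it lies below those of $y_p$, and type \emph{middle} otherwise. Crossing the edge from right to left changes $N_F$ by $1$, $-1$ or $0$ respectively. A \emph{switch} is a turning vertex at which two different types meet. At a switch, the linear form $\rho_v$ involves $y_0$ or $y_p$. The \emph{degree} of the state is
\[
\deg=\sum_Fe_FN_F-\#\{\text{switches}\}.
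\]
A state is \emph{principal} if $\mu=\nu=\emptyset$ and all edges are middle.

\begin{lem}\label{lem:GB}
Every non-principal state has degree at most $-1$.
\end{lem}

\begin{proof}
Apply the Gauss--Bonnet theorem to each face, multiply by $N_F$, and sum. Since $N_F$ jumps by at most $1$ across an edge, (G1) gives
\[
2\pi\sum_Fe_FN_F<\delta-\sum_FN_F\,\mathrm{Area}(F)+\sum_v\vartheta_v\,(N_{\rm left}+N_{\rm right}-N_{\rm in}-N_{\rm out}).
\]
The last bracket is at most $2$ at a switch and vanishes at the other vertices. By (G2),
\[
2\pi\deg<\delta-\sum_FN_F\,\mathrm{Area}(F)-2\delta\,\#\{\text{switches}\}.
\]
So $\deg<0$ if there is a switch. If there is none, the type is constant along $\mathfrak c$. If it is top or bottom, then $N_F$ is a constant plus or minus the winding number. By (G3) some face of area at least $\delta$ has $N_F\ge1$, and again $\deg<0$. If the type is middle, then $N_F=N$ for all $F$, and $\deg=-sN$. The lemma follows because the degree is an integer.
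\end{proof}

\subsection{The contribution from rational families}

For $p=0$, Lemma \ref{lem:ext} gives a rational function $f_{\mu,\nu}(z)$ that interpolates $f([\mu,\nu])$. For large integers $K$ put
\[
S_K=\sum_{N\le K}f_{\mu,\nu},\qquad S_K^\circ=\sum_{N\le K}D_{\mu,\nu}^{-s},\qquad E_K=S_K/S_K^\circ.
\]

\begin{prop}\label{prop:stable}
Uniformly for $|z|\ge2K$ we have $S_K=O(|z|^{-1})$ and $S^\circ_K=1+O(|z|^{-2})$. The coefficient $a_m(\gamma)$ vanishes unless $m$ is positive and odd. Moreover
\begin{equation}\label{eq:Blimit}
\B_\gamma(t)=\lim_{K\to\infty}\frac1{2\pi i}\oint_{|z|=2K}E_K(z)e^{zt}\,dz,
\end{equation}
locally uniformly on an open set containing $\{|t|\le A\}\setminus\{\pm A\}$.
\end{prop}

\begin{proof}
We first show that $f_{\mu',\nu'}(-z)=-f_{\mu,\nu}(z)$. Transposing all $\mu_F,\nu_F$ is a bijection between the two sets of states. Together with $z\mapsto-z$ it negates all contents. By Proposition \ref{prop:state}(b) and \eqref{eq:Dsym}, the weight of a state is multiplied by $\eg(-1)^\chi$, where $\chi$ is the sum of $e_F$ over the faces with $N_F$ odd. Smooth each vertex by joining its in and out corners. The odd faces merge into an orientable surface of Euler characteristic $\chi$, bounded by the whole smoothed curve. Each smoothing changes the number of components of the curve by one, so $\chi\equiv\iota(\gamma)+1\pmod2$. This proves the symmetry.

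For $N\le K\le|z|/2$, the bound \eqref{eq:fbound} applies to $f_{\mu,\nu}$ when $x\ge0$, and hence for all $\theta$ by the symmetry. When $p=0$, no state is principal, and the weight of a state is $O(|z|^{\deg})$. So each fixed $f_{\mu,\nu}$ is $O(1/|z|)$, and the first assertion follows from \eqref{eq:tail}.

By \eqref{eq:realtail}, $\E_{g,n}[\tr_\gamma]=E_{\lfloor n/4\rfloor}(n)+O(e^{-cn})$. By \eqref{eq:tail}, this is $E_K(n)+O_K(n^{C-K})$ for each fixed $K$. Hence the Laurent coefficients of the odd functions $E_K$ at infinity stabilize to the $a_m(\gamma)$. This proves the second assertion.

Let $|z|=2K$. For $K/2\le j<K$ we have $\dist(z,[-j,j])\ge(2K-j)(1+c\sin^2\theta)$. So Lemma \ref{lem:D}(a) gives $|D_{\mu,\nu}(z)|\ge\binom{2K}Ke^{cK\sin^2\theta}$ when $N=K$. Therefore
\[
|E_K(z)-E_{K-1}(z)|\le\exp\left(-2K(A+c\sin^2\theta)+o(K)\right).
\]
It follows that the entire functions in \eqref{eq:Blimit} converge on the open set
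\[
\{t:\ \Re(te^{i\theta})<A+c\sin^2\theta\text{ for all }\theta\},
\]
which contains the stated set. Their Taylor coefficients converge to those of $\B_\gamma$.
\end{proof}

\section{The contribution from a single family}\label{sec:single}

\subsection{Setup and main result of the section}

Put $\kappa_\D(y)=(e^{-2\pi iy}-1)^{-1}$ and $\kappa_\UU=\kappa_\D+1$. On the lines $\Re y\in\frac12+\mathbf Z$, both kernels are bounded by $1$, and
\[
|\kappa_\D(y)|\le e^{-2\pi\Im y},\qquad|\kappa_\UU(y)|\le e^{2\pi\Im y}.
\]
Let $\phi$ be defined at the nonnegative integers and holomorphic on $\Re y\ge L$, with enough decay on vertical lines. Define
\begin{equation}\label{eq:letters}
X\phi=\sum_{y=0}^K\phi(y)+\int_{(K+\frac12)}\kappa_X(y)\phi(y)\,dy\quad(X=\D,\UU),\qquad\I\phi=\int_{(a)}\phi(y)\,dy.
\end{equation}
By the residue theorem these do not depend on the integer \emph{cutoff} $K\ge L$ or on $a>L$. Also $\UU=\D+\I$.

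A \emph{word} is a string $\w=w_0\cdots w_p$ in the letters $\D,\UU,\I$ that contains at least one $\I$. Its \emph{rank} is the distance between its first and last $\I$. Let $x$ be large in terms of $p$, and let $\ell(\mu),\ell(\nu)\le x/4$. We define $\langle\mu,\w,\nu\rangle(z)$ as follows. Choose $j$ with $w_j=\I$, and eliminate $y_j$ from $f(\mu,y,\nu)$ by requiring the signature to have rank $z$. Then apply $w_i$ in the variable $y_i$ for every $i\ne j$. Any cutoffs and contours that keep $\Re y_j\ge L$ may be used.

The integrand decays exponentially by Lemmas \ref{lem:b}(a) and \ref{lem:ext}, and the result is holomorphic in $z$. A linear change of variable shows that it does not depend on $j$. The relation $\UU=\D+\I$ may be used in any position.

A \emph{core} is a word in $\D$ and $\I$ that begins and ends with $\I$. We multiply two cores by identifying the last letter of the first with the first letter of the second. The cores then form a monoid with unit $\I$, graded by rank, and freely generated by
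\[
\cc_r=\I\D^{r-1}\I\qquad(r\ge1).
\]
For a core $\cc$ put
\[
\{\cc\}(z)=\sum_{N\le|z|/10}\langle\mu,\cc,\nu\rangle(z).
\]
In particular $\{\I\}=S_{\lfloor|z|/10\rfloor}$. A superscript $\circ$ indicates that $f$ is replaced by $f^\circ$. All lemmas of \S\ref{sec:single} and \S\ref{sec:total} hold for $f^\circ$ with the same proofs. The main result of this section is the following.

\begin{prop}\label{prop:lead}
Let $\cc$ be a core of rank $r\ge1$. As $z\to+\infty$,
\[
\frac{\{\cc\}(z)}{i\,v_r\,z^{\beta_r}e^{-rAz}}\longrightarrow\begin{cases}\eg\,\zeta(s;r)\,\E_{g,r}[\tr_\gamma]&\text{if }\cc=\cc_r,\\0&\text{otherwise.}\end{cases}
\]
For $\{\cc\}^\circ$ the corresponding limits are $\zeta(s;r)$ and $0$. If $r=1$, both statements hold with error $O(1/|z|)$ in the strip $|\Im z|\le1$.
\end{prop}

\subsection{Recovering sums over integer gaps}

\begin{lem}\label{lem:exact}
Let $n$ be an integer, large in terms of $p$, and let $\ell(\mu),\ell(\nu)\le n/4$. Then
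\[
\sum_{a+a'=p}\langle\mu,\UU^a\I\D^{a'},\nu\rangle(n)=\sum_yf(\mu,y,\nu),
\]
where $y=(y_0,\dots,y_p)$ runs over all nonnegative integer gaps that give rank $n$.
\end{lem}

\begin{proof}
Use cutoff $L$ everywhere. On both sides, fix the set of gaps that take values in $\{0,\dots,L\}$, and fix those values. Subtract $L$ from the other gaps and renumber them $y_0,\dots,y_q$. Their sum is a fixed integer $n'>q$. We must prove that
\begin{equation}\label{eq:comp}
\sum_{j=0}^q\int_{(\frac12)^q}\phi(y)\prod_{i<j}\kappa_\UU(y_i)\prod_{i>j}\kappa_\D(y_i)\prod_{i\ne j}dy_i=\sum_{y_i\ge1}\phi(y).
\end{equation}
Here $\phi$ is holomorphic on the tube $\{\Re y_i\ge0,\ \sum y_i=n'\}$ and decays exponentially there.

First let $\phi(y)=e^{\xi\cdot y}$ with $1>\Im\xi_0>\dots>\Im\xi_q>0$, and put $u_i=e^{\xi_i}$. Shifting the contour by $1$ shows that $\int_{(1/2)}\kappa_X(y)e^{\xi y}dy=e^\xi/(1-e^\xi)$. This holds for $X=\UU$ when $0<\Im\xi<2\pi$, and for $X=\D$ when $-2\pi<\Im\xi<0$. So the left side of \eqref{eq:comp} is
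\[
\sum_ju_j^{n'}\prod_{i\ne j}\frac{u_i}{u_j-u_i}.
\]
By Lagrange interpolation, this is $u_0\cdots u_q$ times the complete symmetric polynomial of degree $n'-q-1$. That is the right side.

For general $\phi$, take the $\Im\xi_i$ so small that $\phi(y)e^{-i\Im\xi\cdot y}$ still decays exponentially. Fourier inversion writes $\phi$ as a superposition of the functions $e^{\xi\cdot y}$ with these imaginary parts. The superposition converges absolutely when $\Re y$ lies in the open simplex, so Fubini's theorem gives \eqref{eq:comp}.
\end{proof}

\subsection{Estimates for complex rank}

\begin{lem}\label{lem:word}
\textup{(a)} Fix a word $\w=w_0\cdots w_p$ of rank $r$, with $a$ letters before its first $\I$ and $a'$ letters after its last $\I$. If $x$ is large, $\ell(\mu),\ell(\nu)\le x/4$ and $N\ll|z|$, then
\[
|\langle\mu,\w,\nu\rangle|\le|z|^Ce^{CN^{2/3}}|D_{\mu,\nu}(z+p)|^{-s}\,e^{-rAx}\,e^{-ax\mathsf H(\ell(\mu)/x)-a'x\mathsf H(\ell(\nu)/x)}.
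\]
\textup{(b)} If $\cc$ is a core of rank $r$, then $\langle\mu,\cc,\nu\rangle$ extends holomorphically to $|\theta|\le2\pi/3$, $|z|\ge\max(10N,C)$. There it obeys the same bound with $a=a'=0$. In particular $\{\cc\}$ is defined in this sector, and $|\{\cc\}|\ll|z|^Ce^{-rAx}$.
\end{lem}

\begin{proof}
(a) Eliminate the gap of the last $\I$, use cutoff $L$ everywhere, and put the intermediate letters $\I$ on $\Re y=L+\frac12$. If $r\ge1$, choose the contour of the first $\I$ so that $\Re k_{a+1}=x/2$. We call these the \emph{standard contours}. On them, $a$ columns have real part $\ell(\mu)+O(1)$, then $r$ columns have real part $x/2+O(1)$, and $a'$ columns have real part $x-\ell(\nu)+O(1)$. Now apply \eqref{eq:fbound} and Lemma \ref{lem:b}(a).

(b) For $r=0$ this is \eqref{eq:fbound}. Let $r\ge1$. The standard contours are $k_1=z/2+i\eta_0$, together with $y_j=L+\frac12+i\eta_j$ for the free intermediate gaps. Replace every $i\eta_j$ by $ie^{i\varphi}\eta_j$, where $\varphi=\theta/2$. The new contours are admissible, because the line $z/2+ie^{i\theta/2}\mathbf R$ has distance at least $|z|/4$ from the negative axis. The bound follows from \eqref{eq:fbound} and Lemma \ref{lem:b}(b).

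By Stirling's formula, $b$ decays exponentially in all non-real directions. So the integral is unchanged when $\varphi$ varies through admissible positions. Keeping $\varphi$ locally constant shows that it is holomorphic in $z$. Under the hypotheses of (a), every $\varphi$ between $0$ and $\theta/2$ is admissible, since $\Re(e^{-i\varphi}z/2)\ge x/2$. So the two definitions agree. The last assertion follows from \eqref{eq:tail}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lead}}

By Lemma \ref{lem:word}(b) and \eqref{eq:tail}, we may restrict to $N\le N_0$ for a large constant $N_0$. Use the contours of that lemma and put $\xi_j=k_j-z/2$. By Lemma \ref{lem:b}(b), we may also restrict to $|\xi_j|\le|z|^{2/3}$. In this range,
\begin{equation}\label{eq:gauss}
b(z/2+\xi)=2^{-z}(\pi z/2)^{1/2}\exp\left(2\xi^2/z+O(|z|^{-1}+|\xi|^4|z|^{-3})\right).
\end{equation}
Let $\lambda^\vee=(k_r,\dots,k_1)$. For integer gaps this is a signature of $\Un(r)$, of dimension $d^\vee=V(h)/(1!\cdots(r-1)!)$. We define $d^\vee$ by this formula in general. By \eqref{eq:dim} and \eqref{eq:gauss},
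\begin{equation}\label{eq:dimasymp}
\frac1{d_{(\mu,y,\nu)}}=\frac{1+o(1)}{D_{\mu,\nu}(z+r)\,d^\vee}\cdot\frac{(2\pi)^{r/2}}{2^{r^2}1!\cdots(r-1)!}\,z^{r^2/2}\,2^{-rz}\exp\Bigl(\frac2z\sum_j\xi_j^2\Bigr).
\end{equation}
This formula also applies to each $\lambda_F$ in a state. The columns of $\lambda_F$ differ from the $k_j$ by $O(1)$, and all factors of $V$ have modulus at least $1$. So the values of $d^\vee$ on different faces have bounded ratios. Also $\omega_v=O(1/|z|)$ at a switch. Hence, uniformly on our range, the weight of a state is
\[
O\left(|z|^{\deg}\,|z|^{sr^2/2}e^{-rAx}\,e^{-c|\xi_1|^2/|z|}\,|d^\vee|^{-s}\right).
\]
Since $|d^\vee|^{-s}\ll\prod_{j=1}^{r-1}|y_j+1|^{-2}$, the integral of this bound is $O(|z|^{\deg+\beta_r}e^{-rAx})$. By Lemma \ref{lem:GB}, the non-principal states contribute $O(1/|z|)$ to the quotient in the proposition.

In a principal state, crossing an edge adds $1$ to one column. So $\lambda_F\mapsto\lambda_F^\vee$ is a bijection from the principal states to the states of rank $r$ with $\lambda^\vee$ on $F_0$. Increasing $k_j$ has content $r-j-k_j$ in $\lambda$, and content $k_j+j-r$ in $\lambda^\vee$. Thus every $\rho_v$ changes sign. By Proposition \ref{prop:state}(b) and \eqref{eq:dimasymp}, for fixed intermediate gaps, the principal states contribute
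\[
d_{(\emptyset,y,\emptyset)}^{-s}\,(d^\vee)^s\,\bigl(\eg\Psi(y_1,\dots,y_{r-1})+o(1)\bigr).
\]
Here $\Psi$ is rational in the free intermediate gaps, equals $f(\lambda^\vee)$ at integer points, and is $O(\prod_j|y_j+1|^{-2})$ when those gaps have real part at least $L$.

Substitute $\xi_1=i\sqrt z\,\eta$ and use dominated convergence. The integral in $\eta$ is $\int e^{-2sr\eta^2}d\eta=\sqrt{\pi/(2sr)}$. So the limit in the proposition is obtained by applying the intermediate letters of $\cc$ to $\eg\Psi$. By the decay of $\Psi$, we may let $K,a\to\infty$ in \eqref{eq:letters}. Then $\I$ gives zero, while $\D$ becomes the sum over all $y\ge0$. The intermediate gaps parametrize $\widehat{\SU(r)}$, so Proposition \ref{prop:state}(a) gives the stated limit.

For $r=1$ there is exactly one principal state. Its weight is $\eg b(k_1)^s$ times a bounded number of factors $\bigl(\frac{k_1+a}{z-k_1+a'}\bigr)^{\pm1}$ with $a,a'$ constant. Their product is $1+\alpha\xi_1/z+O(|z|^{-1}+|\xi_1/z|^2)$ for some constant $\alpha$. The linear term integrates to zero, since $b$ is even in $\xi_1$. So \eqref{eq:gauss} gives the error $O(1/|z|)$. The proof for $f^\circ$ is the same, with $(d^\vee)^{-s}$ in place of $\eg\Psi$. \qed

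\section{The total contribution from all families}\label{sec:total}

\subsection{Main result of the section}

Fix $J\ge1$. We work in the monoid algebra of cores, modulo the cores of rank greater than $J$. Let $\TT$ be the sum of all cores, so that $\TT^{-1}=\I-\sum_r\cc_r$. For large $R$ and small $\epsilon>0$, let
\[
S^+=\{|z|>R,\ -\epsilon<\theta<\pi/2+\epsilon\},
\]
and let $S^-$ be its complex conjugate. We write $\Phi\approx\Phi'$ if $|\Phi-\Phi'|\le e^{-(J+1)Ax+o(x)}$ on $S^+\cap S^-$. We use the same notation for functions of an integer $n$.

\begin{prop}\label{prop:total}
There are $R,\epsilon,c>0$ and, for each core $\cc$ of rank $r\le J$, holomorphic functions $[\cc]^\pm$ on $S^\pm$ with the following properties. The brackets are extended linearly.
\begin{enumerate}
\item[\textup{(a)}] $[\cc]^\pm=\{\cc\}+O(e^{-rAx-c|z|})$ on $S^\pm$.
\item[\textup{(b)}] $[\cc]^-\approx[\TT\cc\TT]^+$.
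\item[\textup{(c)}] $\sum_{\lambda\in\widehat{\SU(n)}}f(\lambda)\approx[\TT]^+(n)$.
\end{enumerate}
The same holds for $f^\circ$.
\end{prop}

\subsection{Preliminary estimates}

Put $T_*=(J+3)A$, and call a quantity \emph{negligible} if it is $O(e^{-T_*x})$. Choose $B$ with $(1+B/40)^{1/4}\ge e^{T_*+1}$, and an integer $Q\ge\max(200T_*,B)$. In this subsection $|\theta|\le\theta_2$, where $\theta_2<\pi/2$ is fixed but arbitrary. For an integer $K\in[x/20,x/10]$ and a fixed word $\w$, put
\[
\Y=\{\mu:\ \ell(\mu)\le K,\ |\mu|\le BK\},\qquad[\w]=\sum_{\mu,\nu\in\Y}\langle\mu,\w,\nu\rangle.
\]
The sum has $e^{o(x)}$ terms. When $\ell(\mu),\ell(\nu)\le x/4$, Lemma \ref{lem:D}(b) gives
\begin{equation}\label{eq:three}
|D_{\mu,\nu}(z+p)|\ge\begin{cases}1&\text{always},\\e^{x/100}&\text{if }N>x/20,\\e^{(T_*+1)x}&\text{if }N>BK.\end{cases}
\end{equation}
By Lemma \ref{lem:word}(a), a word of rank $r$ therefore satisfies
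\begin{equation}\label{eq:rank}
|[\w]|\le e^{-rAx+o(x)}.
\end{equation}
Suppose that $\w$ has at least $Q$ letters before its first $\I$ and at least $Q$ after its last. Since $\mathsf H(1/20)>1/100$, the same estimates show that changing $K$ changes $[\w]$ by a negligible amount.

\begin{lem}\label{lem:peel}
Let $\w$ have rank $r$ and $a$ letters before its first $\I$. For $X\in\{\D,\UU\}$,
\[
[X\w]-[\w]=O\left(e^{-rAx}\bigl(e^{-(a+1)x/200}+e^{-T_*x}\bigr)\right).
\]
Moreover, there is $\theta_1<\pi/2$, depending only on $T_*$ and $B$, such that $[\D\w]-[\w]$ is negligible for $\theta_1\le\theta\le\theta_2$. The same statements hold for a letter added on the right.
\end{lem}

\begin{proof}
Evaluate $X$ with cutoff $K$, and apply \eqref{eq:absorb} to the discrete part. The map $(\mu,y_0)\mapsto\mu^+$ is injective on $\Y\times\{0,\dots,K\}$, and its image contains $\Y$. So $[X\w]-[\w]$ consists of terms of two kinds.

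Terms of the first kind are $\langle\mu^+,\w,\nu\rangle$ with $\ell(\mu^+)\le2K$ and $|\mu^+|\le(B+2)K$, where $\ell(\mu^+)>K$ or $|\mu^+|>BK$. Lemma \ref{lem:word}(a) and \eqref{eq:three} bound them as claimed.

Terms of the second kind have $y_0$ integrated against $\kappa_X$ on $\Re y_0=K+\frac12$. Use standard contours for the remaining letters. The first $a+1$ columns then have real part in $[K,x/4]$, so the proof of Lemma \ref{lem:word}(a) gives the claimed bound.

Now let $X=\D$ and $\theta\ge\theta_1$, so that $x/|z|\le\cos\theta_1$ is as small as we wish. By \eqref{eq:tail}, the terms of the first kind sum to $O(|z|^C(\cos\theta_1)^{x/20})$, which is negligible. For the second kind, note that $\kappa_\D(y_0)=\kappa_\D(k_1)$. As $s\ge2$, it suffices to show that
\[
|\kappa_\D(k)b(k)|\le|z|^Ce^{-(T_*+1)x}\qquad\text{on the line }\Re k=\ell(\mu)+K+\tfrac12.
\]
If $\Im k\ge T_*x$, this follows from the decay of $\kappa_\D$ and Lemma \ref{lem:b}(a). If $0\le\Im k\le T_*x$, write
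\[
b(k)=b(k-K)\prod_{j=0}^{K-1}\frac{k-j}{z-k+j+1}.
\]
Here $|b(k-K)|\le|z+1|$, and each factor of the product is $O(T_*\cos\theta_1)$. This is enough when $\theta_1$ is close to $\pi/2$. Finally, if $\Im k<0$ then $|b(k)|\le|b(\Re k)|$, because $\Im z>0$ and $|\Gamma(u+i\eta)|$ decreases with $|\eta|$.

The argument on the right is identical, since $b(k)=b(z-k)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:total}}

\emph{Construction and part (a).} Choose $\theta_1$ as in Lemma \ref{lem:peel}, so close to $\pi/2$ that the further conditions below hold, and fix $\theta_2\in(\theta_1,\pi/2)$. We glue two kinds of local holomorphic functions, in the manner of the Ramis--Sibuya theorem:
\begin{align*}
&[\D^Q\cc\D^Q]&&\text{on }|\theta|<\theta_2,\quad10K<x<20K,\\
&\textstyle\sum_{N\le K'}\langle\mu,\cc,\nu\rangle&&\text{on }\theta_1<\theta<2\pi/3,\quad10K'<|z|<20K'.
\end{align*}
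Two functions of the first kind have negligible difference. By \eqref{eq:tail}, each function of the second kind is within $O(e^{-rAx-c_1|z|})$ of $\{\cc\}$, where $c_1>0$ is absolute.

To compare the two kinds, remove the $2Q$ outer letters by Lemma \ref{lem:peel}. The sums $[\cc]$ and $\{\cc\}$ both contain all pairs with $N\le x/20$. Bound the other terms of $[\cc]$ by \eqref{eq:three}, and those of $\{\cc\}$ by \eqref{eq:tail}. This gives
\begin{equation}\label{eq:compare}
[\D^Q\cc\D^Q]=\{\cc\}+O(e^{-rAx-cx})\qquad(|\theta|\le\theta_2).
\end{equation}
For $\theta\ge\theta_1$, the removal has negligible cost. Also $2BK\le|z|/20$ there, so \eqref{eq:tail} bounds all the unmatched terms by $O(|z|^C(\cos\theta_1)^{x/20})$. Hence functions of different kinds have negligible difference.

Combine the local functions by a smooth partition of unity with bounded derivatives, and call the result $G$. Put $\omega=(J+2)A-i\delta'$, where $0<\delta'<\min(c_1/4,A\cos\theta_2)$. We may assume that $T_*\cos\theta_1<c_1/2$. The bounds on the differences then show that $e^{\omega z}\bar\partial G$ decays exponentially on $S^+$, provided $\epsilon$ is small. Define
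\[
[\cc]^+(z)=G(z)-\frac{e^{-\omega z}}\pi\iint_{S^+}\frac{e^{\omega\xi}\,\bar\partial G(\xi)}{z-\xi}\,d^2\xi.
\]
This function is holomorphic and equals $G+O(|e^{-\omega z}|)$. For small $\epsilon$ we have $\Re(\omega z)\ge rAx+c|z|$ on $S^+$, and $\Re(\omega z)\ge(J+1)Ax$ for $|\theta|<\epsilon$. With \eqref{eq:compare}, this proves (a) for $[\cc]^+$. Complex conjugation exchanges $\D$ and $\UU$ and negates $\I$, so the mirror construction gives $[\cc]^-$. We have also shown that
\begin{equation}\label{eq:pm}
[\cc]^+\approx[\D^Q\cc\D^Q],\qquad[\cc]^-\approx[\UU^Q\cc\,\UU^Q].
\end{equation}
By Lemma \ref{lem:peel}, either exponent $Q$ may be increased by a fixed amount.

\emph{Part (b).} Substitute $\UU=\D+\I$ in $[\UU^{2Q}\cc\,\UU^{2Q}]$. We obtain one word $\D^{2Q-r'}(\cc'\cc\cc'')\D^{2Q-r''}$ for each pair of cores $\cc',\cc''$ of ranks $r',r''\le2Q$. The words of rank greater than $J$ contribute $\approx0$ by \eqref{eq:rank}. The others contribute $\approx[\cc'\cc\cc'']^+$ by \eqref{eq:pm}.

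\emph{Part (c).} Let $z=n$ be an integer, and put $\Sigma_p=\sum_{a+a'=p}[\UU^a\I\D^{a'}]$. Every signature can be written uniquely as $(\mu,y,\nu)$ with $p+1$ gaps. By Lemma \ref{lem:exact}, $\Sigma_p$ is the sum of $f$ over the signatures with $\mu,\nu\in\Y$.

The conditions $\ell(\mu),\ell(\nu)\le K$ say that $\lambda_{K+1}\le p$ and $\lambda_{n-K}\ge0$. A class in $\widehat{\SU(n)}$ has $\max(0,p+1-\lambda_{K+1}+\lambda_{n-K})$ such representatives. If $\|\lambda\|\le BK$, then all of them have $\mu,\nu\in\Y$, and $\lambda_{K+1}-\lambda_{n-K}\le B$. Such a class is therefore counted exactly once in $\Sigma_{2Q+1}-\Sigma_{2Q}$. The other classes are negligible in total by \eqref{eq:realtail}. Hence $\sum_\lambda f(\lambda)\approx\Sigma_{2Q+1}-\Sigma_{2Q}$.

Each word in $\Sigma_{2Q+1}$ has either $a>Q$ or $a'>Q$. Remove one letter from that side, at negligible cost. This produces every word of $\Sigma_{2Q}$ once, except that $\UU^Q\I\D^Q$ arises twice. So
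\[
\sum_\lambda f(\lambda)\approx[\UU^Q\I\D^Q]\approx[\UU^{2Q}\I\D^Q]\approx[\TT]^+,
\]
where the last step is the substitution used in part (b). \qed

\section{Passage to the Borel transform}\label{sec:borel}

\subsection{The jump across the real axis}

We keep $J$ fixed. To deal with the division by $\zeta(s;n)$, introduce commuting symbols $\sN_\cc$ and $\sZ_\cc$, linear in $\cc$, whose degree is the rank of $\cc$. Let $\mathcal A$ be the graded algebra that they generate together with $\sZ_\I^{-1}$, modulo all terms of degree greater than $J$. We write $\alpha_r$ for the part of $\alpha\in\mathcal A$ of degree $r$. Put $\sE=\sN_\I/\sZ_\I$.

For real $\tau$, the substitution $\cc\mapsto\TT^\tau\cc\TT^\tau$ defines a one-parameter group $\St^\tau$ of unipotent automorphisms of $\mathcal A$. Define linear maps $\ev^\pm$ on monomials by substituting $[\cc]^\pm$ for $\sN_\cc$, and the corresponding function for $f^\circ$ for $\sZ_\cc$. By Proposition \ref{prop:total}(a), Lemma \ref{lem:word}(b) and Proposition \ref{prop:stable}, on $S^\pm$ we have
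\begin{equation}\label{eq:level}
\ev^\pm\sZ_\I=1+O(|z|^{-2}),\qquad\ev^\pm\sN_\I=O(|z|^{-1}),\qquad|\ev^\pm\alpha_r|\ll_\alpha|z|^{C}e^{-rAx}.
\end{equation}
In particular $\ev^\pm$ are multiplicative up to $\approx$. Parts (b) and (c) of Proposition \ref{prop:total} become
\begin{equation}\label{eq:bridge}
\ev^-\alpha\approx\ev^+\St\alpha,\qquad\E_{g,n}[\tr_\gamma]\approx(\ev^+\St^{1/2}\sE)(n).
\end{equation}
Put $\Delta=\ev^-\sE-\ev^+\sE$. Fix a smooth function $\psi$ that equals $0$ on $(-\infty,2R]$ and $1$ on $[3R,\infty)$, and define
\[
\LL\Phi(t)=\frac1{2\pi i}\int_R^\infty\psi(x)\Phi(x)e^{xt}\,dx .
\]

\begin{lem}\label{lem:borel}
Let $\sigma\in\{+,-\}^J$, and let $\alpha\in\mathcal A$ have $\alpha_0=\sE$. Put $\Phi_r^+=\ev^+\alpha_r$ and $\Phi_r^-=\ev^-(\St^{-1}\alpha)_r$. Suppose that $\Phi_r^{-\sigma_r}=0$ for $1\le r\le J$, and let $JA<T<(J+1)A$.
\begin{enumerate}
\item[\textup{(a)}] $\B_\gamma$ continues along $P_\sigma(T)$, and
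\[
(\ev^+\alpha)(n)=\int_{P_\sigma(T)}\B_\gamma(t)e^{-nt}\,dt+O(e^{-Tn}).
\]
\item[\textup{(b)}] If $\sigma_J=+$, this continuation equals $\LL\Phi_J^+(t)+O(1)$ as $t\uparrow JA$.
\item[\textup{(c)}] $\B_\gamma-\LL\Delta$ is holomorphic near $t=A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi=\ev^+\alpha$. By \eqref{eq:bridge}, $\Phi=\sum_r\Phi^+_r\approx\sum_r\Phi_r^-$. The integral $\LL\Phi_r^\pm$ converges for $\Re t<rA$. Rotate the ray $[3R,\infty)$ through angles in $[0,\pi/2+\epsilon)$. This continues $\LL\Phi_r^+$ to
\[
-\epsilon<\arg(t-rA)<3\pi/2,
\]
and so to a neighborhood of the closed upper half-plane with $rA$ removed. The mirror statement holds for $\LL\Phi_r^-$. The transform of a function $\approx0$ is holomorphic for $\Re t<(J+1)A$.

Within $\Re t<(J+1)A$, the function $\LL\Phi$ therefore has continuations $G_+$ and $G_-$ to the upper and lower half-planes. Each $G_\pm$ extends across the real axis, except at the points $rA$ with $\Phi_r^\pm\ne0$. By hypothesis, both are holomorphic along $P_\sigma(T)\setminus\{0\}$. Near $0$ they are $O(\log(1/|t|))$, since $\Phi_0^\pm=O(1/|z|)$. They are $O(|t|^{-2})$ for $|\Im t|\ge1$ and $-1\le\Re t\le T$. To see this, integrate by parts twice, bound the derivatives by Cauchy's estimate, and use a vertical ray for the terms $\Phi_r^\pm$.

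For $n\ge3R$, Fourier inversion gives $\Phi(n)=\int_{(-1)}\LL\Phi(t)e^{-nt}dt$. Fold this contour around $P_\sigma(T)$, leaving two vertical half-lines on $\Re t=T$. We obtain
\[
\Phi(n)=\int_{P_\sigma(T)}(G_+-G_-)(t)e^{-nt}\,dt+O(e^{-Tn}).
\]
On $(0,A)$ we have
\begin{equation}\label{eq:germ}
G_+-G_-=\LL\Phi_0^+-\LL\Phi_0^-+\LL\Delta.
\end{equation}
All three assertions follow once we show that \eqref{eq:germ} equals $\B_\gamma(t)$ for small $t>0$.

Compute $\LL\Phi_0^\pm$ along the following contour: the real axis up to $2K$, then the circle $|z|=2K$ up to $\theta=\pm(\pi+\epsilon)/2$, then a radial ray. In \eqref{eq:germ}, the three integrals over $[R,2K]$ cancel. The integrals over the three unbounded rays tend to zero as $K\to\infty$. On the two arcs we have $\Phi_0^\pm=E_K+O(e^{-cK})$, by Proposition \ref{prop:total}(a) and \eqref{eq:tail}. On the rest of the circle, $E_Ke^{zt}$ is exponentially small. So for small $t>0$, the expression \eqref{eq:germ} equals the limit in \eqref{eq:Blimit}.
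\end{proof}

Put $X=1-\St^{-1}$, a linear map that strictly raises degree. For $\sigma\in\{+,-\}^J$, define $\alpha^\sigma$ recursively by
\begin{equation}\label{eq:rec}
\alpha^\sigma_0=\sE,\qquad\alpha_r^\sigma=\mathbf 1\{\sigma_r=+\}\,(X\alpha^\sigma)_r\quad(1\le r\le J).
\end{equation}
Then $\alpha_r^\sigma=0$ if $\sigma_r=-$, and $(\St^{-1}\alpha^\sigma)_r=0$ if $\sigma_r=+$. So Lemma \ref{lem:borel} applies to $\alpha^\sigma$. In particular, $\B_\gamma$ continues along every $P_\sigma(T)$.

\subsection{Proof of Theorem \ref{thm:main}}

Take $J=r$, and extend the given $\sigma$ by $\sigma_r=+$. By Lemma \ref{lem:borel}(b), we need the asymptotics of $\Phi_r^+=\ev^+(X\alpha^\sigma)_r$ on the real axis.

Define the \emph{length} of a monomial of $\mathcal A$ to be the total number of generators $\cc_j$ in its subscripts. We have $\beta_i+\beta_j<\beta_{i+j}$ for $i,j\ge1$. So by Propositions \ref{prop:lead} and \ref{prop:total}(a), every monomial of degree $r$ and length at least $2$ evaluates to $o(x^{\beta_r}e^{-rAx})$. The map $X$ strictly raises length. Hence, modulo such monomials,
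\begin{equation}\label{eq:X}
(X\alpha^\sigma)_r\equiv(X\sE)_r\equiv2\,\frac{\sN_{\cc_r}}{\sZ_\I}-2\,\frac{\sN_\I\sZ_{\cc_r}}{\sZ_\I^2}.
\end{equation}
By \eqref{eq:level} and Proposition \ref{prop:lead},
\[
\Phi_r^+(x)=2i\,v_r\bigl(\eg\,\zeta(s;r)\,\E_{g,r}[\tr_\gamma]+o(1)\bigr)x^{\beta_r}e^{-rAx}.
\]
Applying $\LL$ gives \eqref{eq:main}. For $r=1$ the limit is nonzero. With Proposition \ref{prop:stable}, this shows that the radius of convergence is exactly $A$. \qed

\subsection{Proof of Theorem \ref{thm:median}}

Let the $\sigma_r$ be independent, each equal to $+$ with probability $u$, and let $\bar\alpha$ be the mean of $\alpha^\sigma$. The element $(X\alpha^\sigma)_r$ depends only on $\sigma_1,\dots,\sigma_{r-1}$. So \eqref{eq:rec} gives $\bar\alpha=\sE+uX\bar\alpha$. Now integrate over $u$ with the arcsine density:
\[
\sum_\sigma m(\sigma)\alpha^\sigma=\frac1\pi\int_0^1\frac{(1-uX)^{-1}\sE}{\sqrt{u(1-u)}}\,du=(1-X)^{-1/2}\sE=\St^{1/2}\sE.
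\]
The theorem follows from \eqref{eq:bridge} and Lemma \ref{lem:borel}(a). \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Take $J=1$, and write $\beta=\beta_1=g-\frac12$. We have $\Delta\approx\ev^+(X\sE)_1$, and \eqref{eq:X} is an equality for $r=1$. So Proposition \ref{prop:lead} gives
\begin{equation}\label{eq:Delta}
\Delta(z)=2i\,\eg v_1\,z^\beta e^{-Az}u(z),\qquad u(z)=1+O(1/|z|)\quad(|\Im z|\le1).
\end{equation}
By Cauchy's estimate, $u'(x)=O(1/x)$.

\emph{The coefficients.} Put $\B_0(t)=\B_\gamma(t)-\LL\Delta(t)-\LL\Delta(-t)$. This function is even. By Proposition \ref{prop:stable} and Lemma \ref{lem:borel}(c), it is holomorphic on a disc $|t|\le A_1$ with $A<A_1<2A$. Write $\B_0=\sum_m b_mt^{m-1}/(m-1)!$, so that $b_m=O((m-1)!A_1^{-m})$. For odd $m$,
\begin{equation}\label{eq:moment}
a_m(\gamma)=b_m+\frac1{\pi i}\int_R^\infty\psi(x)\Delta(x)x^{m-1}\,dx.
\end{equation}
Since $v_1=s^{-1/2}(\pi/2)^\beta$, substituting \eqref{eq:Delta} proves \eqref{eq:coeff}.

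\emph{Truncation near $An$.} Let $n$ be large, and let $M_0=An+O(1)$ be odd. Apply Theorem \ref{thm:median} with $A<T<A_1$. Both weights are $\frac12$. Taylor's formula on $[0,T]$ gives
\[
\int_0^T\B_0(t)e^{-nt}dt=\sum_{m<M_0}b_mn^{-m}+O\left(e^{-Tn}+M_0!\,(A_1n)^{-M_0}\right),
\]
and this error is $O(e^{-(A+c)n})$.

Next consider the integral of $\LL\Delta(t)e^{-nt}$ over $P_\pm(T)$. At a cost of $O(e^{-Tn})$, replace the path by the segment from $0$ to $T\pm i\tau$, where $\tau$ is a large constant. On this segment, $\LL\Delta$ is given by its defining integral with the ray rotated by $\pm\epsilon/2$. Integrating in $t$ first gives $\frac1{2\pi i}\int\psi\Delta(z)(n-z)^{-1}dz+O(e^{-Tn})$, along a contour passing above or below $n$. The mean of these two integrals is a principal value. The term $\LL\Delta(-t)$ similarly gives the kernel $(n+x)^{-1}$. Expanding the sum of the two kernels and using \eqref{eq:moment}, we find
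\[
\Rem_{M_0}(n)=\frac1{2\pi i}\,\mathrm{p.v.}\!\int_R^\infty\frac{\phi(x)}{n-x}\,dx+O(e^{-(A+c)n}),\qquad\phi(x)=\psi(x)\Delta(x)\Bigl(\frac xn\Bigr)^{M_0-1}\frac{2n}{n+x}.
\]
For $|\xi|\le n^{3/5}$, \eqref{eq:Delta} gives
\[
\phi(n+\xi)=\Delta(n)e^{-A\xi^2/2n}\left(1+O(|\xi|/n+|\xi|^3/n^2)\right).
\]
The even main term has principal value zero, and the error term contributes $O(|\Delta(n)|n^{-1/2})$. The range $|\xi|>n^{3/5}$ contributes $O(e^{-An-cn^{1/5}})$. Hence $\Rem_{M_0}(n)=O(n^{g-1}e^{-An})$. After enlarging the constant, this holds for all $n\ge2$.

\emph{Other truncations.} Put $\tau_m=\Gamma(m+\beta)/(An)^m$. Then $|a_m(\gamma)|n^{-m}\ll\tau_m$ and $\tau_{M_0}\asymp n^{g-1}e^{-An}$. This gives the second bound in \eqref{eq:rem}, and by \eqref{eq:coeff} it has the order of the first nonzero omitted term.

For general $M$, put $d=|M-M_0|$ and $M_1=\max(M,M_0)$. We have $\tau_{m+1}/\tau_m=(m+\beta)/(An)$. So the term $j$ steps from $M$ towards $M_0$ is $O(\tau_Me^{-cjd/M_1})$ for $j\le d$. Summing,
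\[
|\Rem_M(n)|\ll\tau_M\min\Bigl(d+1,\frac{M_1}{d+1}\Bigr)\ll\sqrt M\,\tau_M\asymp\frac{\Gamma(M+g)}{(An)^M}.
\]
Finally let $M=\lfloor An-\sqrt n\rfloor$. By \eqref{eq:coeff}, there are $\asymp\sqrt n$ nonzero terms between $M$ and $M_0$. They all have the same sign and have size $\asymp\tau_M\asymp\tau_{M_0}$. Hence $|\Rem_M(n)|\asymp\sqrt M\,\tau_M$ for large $n$. \qed

\end{document}
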